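\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\go}{\mathfrak{o}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\pka}{\partial_\kappa}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sublinearly Morse boundary as a space of functions]
{The sublinearly Morse boundary of a CAT(0) space\\ as a space of Lipschitz functions}
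\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing and Rafi defined the $\kappa$--Morse boundary of a proper CAT(0) space $X$ and proved
that it is metrizable and invariant under quasi-isometries. We give a short, self-contained
proof of their theorem. Each boundary point determines a Lipschitz function on $X$, which
records how inefficient a ray to that point has to be in order to pass near a given place.
Using a surgery on quasi-geodesics with arbitrarily small loss in the constants, we show that
the Qing--Rafi topology is the topology of locally uniform convergence of these functions.
This gives a formula for a metric, the same for every $\kappa$. Invariance follows from the
fact that a quasi-isometry changes the functions by a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group has a well-defined boundary because quasi-isometries of hyperbolic spaces
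extend to homeomorphisms at infinity. For the visual boundary of a CAT(0) space there is no
such extension \cite{CK}, even if one keeps only the Morse directions \cite{Cas16}. Qing and
Rafi \cite{QR} found a large set of directions, and a topology on it, for which invariance
does hold and which is moreover metrizable. The purpose of this paper is to give a simpler
proof of that result, for the same space with the same topology.

Let $X$ be a proper CAT(0) space with base point $\go$, write $\Norm{x}=d(\go,x)$, and fix a
sublinear function $\kappa$. A geodesic ray $b$ is \emph{$\kappa$--Morse} if each point $x$ of
a quasi-geodesic with ends on $b$ is within $O(\kappa(\Norm x))$ of $b$. It is
\emph{$\kappa$--contracting} if a ball about $x$ that misses $b$ projects to a subset of $b$
of diameter $O(\kappa(\Norm x))$. The five statements below are all due to Qing and Rafi.

\begin{introthm}\label{Thm:A}
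The $\kappa$--Morse geodesic rays of $X$ are exactly the $\kappa$--contracting ones.
\end{introthm}

These rays are the points of the \emph{$\kappa$--Morse boundary} $\pka X$. Each ray $b$ is
identified with the class $\bfb$ of quasi-geodesic rays that stay $\kappa$--close to it. A
class is near $\bfb$ when all of its members with moderate constants follow $b$ for a long
time (Definition~\ref{Def:Topology}). The main theorem of \cite{QR} consists of
Theorems~\ref{Thm:B} and~\ref{Thm:D}.

\begin{introthm}\label{Thm:B}
Every quasi-isometry $\Phi\colon X\to Y$ of proper CAT(0) spaces gives a homeomorphism
$\Phi^\star\colon\pka X\to\pka Y$, sending the class of a ray to the class of its image.
\end{introthm}

\begin{introcor}\label{Cor:C}
Up to homeomorphism, $\pka X$ is the same for all proper CAT(0) spaces $X$ that are
quasi-isometric to a given group $G$, in particular for those on which $G$ acts geometrically.
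\end{introcor}

\begin{introthm}\label{Thm:D}
The topology of $\pka X$ is induced by a metric.
\end{introthm}

\begin{introthm}\label{Thm:E}
If $\kappa,\kappa'$ are sublinear and $\kappa/\kappa'$ is bounded, then $\pka X$ is a
topological subspace of $\partial_{\kappa'}X$.
\end{introthm}

Our proof attaches to $\bfb\in\pka X$ the function
\begin{equation}\label{Eq:F}
F_\bfb(x)=\inf\big\{\,q+d(x,\beta)\ \big|\ q\ge1,\ \beta\in\bfb
\text{ is a $(q,q)$--quasi-geodesic ray}\,\big\},\qquad x\in X.
\end{equation}
We prove two things about it (Proposition~\ref{Prop:Main}). If $\bfa$ is near $\bfb$, then
$F_\bfa-F_\bfb$ is small on a large ball. Conversely, if $F_\bfb/F_\bfa$ is merely bounded by a
given constant on a large enough ball, then $\bfa$ is near $\bfb$. Consequently
\begin{equation}\label{Eq:D}
D(\bfa,\bfb)=\sup_{x\in X}\frac{|F_\bfa(x)-F_\bfb(x)|}{(1+\Norm x)^2}
\end{equation}
is a metric inducing the topology, which is Theorem~\ref{Thm:D}. The function $F_\bfb$ does
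not change when $\kappa$ is enlarged, which gives Theorem~\ref{Thm:E}. A quasi-isometry
changes it by a bounded factor, which gives Theorem~\ref{Thm:B}.

We quote only textbook facts. We do not treat the application to Poisson boundaries in the
appendix of \cite{QR}, by Qing and Tiozzo. Of the auxiliary characterizations of
$\kappa$--Morse quasi-geodesics in \cite[Section~3]{QR}, we prove the implications that we use.

\subsection*{History}
Charney and Sultan \cite{CS} built an invariant boundary from the contracting rays. Cashen and
Mackay \cite{CM} had the idea of topologizing it by the fellow traveling of quasi-geodesics,
and proved metrizability for groups using Urysohn's theorem. The definitions used here are
those of \cite{QR}. Qing, Rafi and Tiozzo \cite{QRT} extended the theory to proper geodesic
spaces, and He \cite{He} showed that $\kappa=1$ gives the space of \cite{CM}. Garg \cite{Garg}
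studies, for hyperbolic $X$, a different metric on $\pka X$, defined from a fellow-traveling
radius. For its construction in general she refers to another paper, which we have not seen.

In \cite{QR}, a quasi-geodesic is redirected to a nearby ray by nearest-point surgery, which
multiplies its constant by $9$; see \cite{CM,QR24} for related surgeries. Metrizability then
takes two statements about nested neighborhoods, a verification of the neighborhood axioms,
and Frink's metrization theorem. Theorem~\ref{Thm:E} takes a further argument. The treatment
in \cite{QRT} follows the same plan. Our Lemma~\ref{Lem:Surgery} replaces $9q$ by $q+\eps$.
This is what makes $F_\bfb$ continuous in $\bfb$, and all the steps just listed then become
unnecessary. We have not found this lemma or the functions $F_\bfb$ in the literature. The
penalized minimization in the lemma is the device behind Ekeland's principle \cite{Eke}, and
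representing points at infinity by Lipschitz functions imitates Gromov's horofunction boundary
\cite[Chapter~II.8]{BH}.

Section~\ref{Sec:Morse} is closer to earlier work. Lemma~\ref{Lem:Kappa} is from \cite{QR}.
The proof that contracting implies Morse, and that of Proposition~\ref{Prop:Class}, are compact
forms of standard arguments also used there. For the other half of Theorem~\ref{Thm:A}, the
passage through slim triangles comes from \cite{BF,CS}, and the use of a three-sided detour
from \cite{Sul,CS,Cas20}. Our choice of detour avoids the case analysis of \cite{CS,Cas20}.
That Corollary~\ref{Cor:Strong} does not need contraction is known from \cite{QRT}.

\subsection*{Outline of the paper}
Section~\ref{Sec:Prelim} fixes notation and proves the surgery lemma.
Section~\ref{Sec:Morse} proves Theorem~\ref{Thm:A}, on which nothing later depends, and the
basic properties of $\kappa$--Morse rays. Theorems~\ref{Thm:D} and~\ref{Thm:E} are proved in
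Section~\ref{Sec:Boundary}, and Theorem~\ref{Thm:B} in Section~\ref{Sec:Group}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection*{Quasi-isometries and quasi-geodesics}
For $q\ge1$ and $Q\ge0$, a map $\Phi$ between metric spaces is a
\emph{$(q,Q)$--quasi-isometric embedding} if
\[
\tfrac1q\,d(x,y)-Q\le d(\Phi x,\Phi y)\le q\,d(x,y)+Q\qquad\text{for all }x,y.
\]
It is a \emph{quasi-isometry} if it has a \emph{quasi-inverse}, that is, a quasi-isometric
embedding $\Psi$ such that $\Psi\Phi$ and $\Phi\Psi$ move points a bounded distance.

A \emph{$(q,Q)$--quasi-geodesic} is a continuous $(q,Q)$--quasi-isometric embedding of an
interval. We call it a \emph{segment} if the interval is compact, and a \emph{ray} if the
interval is $[0,\infty)$ and the initial point is $\go$. When $Q=q$ we speak of
\emph{$q$--segments} and \emph{$q$--rays}. We use the same letter for a path and its image.
The first point of norm $r$ on a ray $\alpha$ is denoted $\alpha_r$, and $\alpha|_r$ is the
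initial segment that ends there. If $b$ is a geodesic ray, then
\begin{equation}\label{Eq:Twice}
d\big(x,b(\Norm x)\big)\le 2\,d(x,b),
\end{equation}
because $\big|t-\Norm x\big|\le d(x,b(t))$ for every $t$.

\subsection*{Basic properties of CAT(0) spaces}
Throughout, $X$ is a proper CAT(0) space.

\begin{lemma}[{\cite[Chapters II.2 and II.8]{BH}}]\label{Lem:CAT}
The following hold in $X$.
\begin{enumerate}[(i)]
\item The distance between two constant-speed geodesics is a convex function of time. In
particular, balls are convex.
\item The nearest-point projection $x\mapsto x_Z$ to a nonempty closed convex set $Z$ is well
defined and $1$--Lipschitz.
\item For a point $x$ and a geodesic ray $c$, the segments $[x,c(t)]$ converge as
$t\to\infty$ to a geodesic half-line $[x,c(\infty)]$ at finite Hausdorff distance from $c$.
\end{enumerate}
\end{lemma}

The \emph{Busemann function} of $c$ is $h_c(x)=\lim_{t\to\infty}\big(d(x,c(t))-t\big)$. It is
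$1$--Lipschitz, satisfies $h_c(c(t))=-t$, and decreases at unit speed along $[x,c(\infty)]$.

\subsection*{Surgery with small loss}
We wish to leave a quasi-geodesic and head straight for a new target. The right place to leave
is found by minimizing the distance to the target plus a charge for the time already spent.

\begin{lemma}\label{Lem:Surgery}
Let $\alpha\colon[0,S]\to X$ be a $q$--segment ending at $x$, and let $p>q$. Let $y$ be a
point of $X$, or the end $c(\infty)$ of a geodesic ray $c$. There is $s\in[0,S]$ such that
$\alpha[0,s]\cup[\alpha(s),y]$ is a $(p,p)$--quasi-geodesic and:
\begin{enumerate}[(i)]
\item if $y\in X$, then $\big(\frac1q-\frac1p\big)(S-s)\le 2d(x,y)+q$;
\item if $y=c(\infty)$ and $\alpha(0)=\go$, then
$\Norm{\alpha(s)}\ge\big(1-\frac qp\big)\Norm x-2d(x,c)-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be $d(\cdot,y)$ or $h_c$, respectively, and let $s\in[0,S]$ minimize
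\[
f(t)=\frac tp+h(\alpha(t)).
\]
Let $\sigma$ parametrize $[\alpha(s),y]$ by arc length. For $t\le s$ and all $u$,
\[
d(\alpha(t),\sigma(u))\ \ge\ h(\alpha(t))-h(\sigma(u))
\ =\ h(\alpha(t))-h(\alpha(s))+u\ \ge\ \frac{s-t}p+u .
\]
The same distance is at most $q(s-t)+q+u$. So the concatenation is a $(p,p)$--quasi-geodesic.

Both estimates come from $f(s)\le f(S)$. In case (i),
\[
\frac{S-s}p\ \ge\ d(\alpha(s),y)-d(x,y)\ \ge\ \frac{S-s}q-q-2d(x,y).
\]
In case (ii) we have $S\le q(\Norm x+q)$, and $h(x)\le-\Norm x+2d(x,c)$ by \eqref{Eq:Twice}.
Hence
\[
-\Norm{\alpha(s)}\ \le\ f(s)\ \le\ f(S)\ \le\ \tfrac qp\Norm x+q-\Norm x+2d(x,c).\qedhere
\]
\end{proof}

\section{The $\kappa$--Morse rays of $X$}\label{Sec:Morse}

\subsection{Sublinear functions}
As in \cite{QR}, a \emph{sublinear function} is a nondecreasing concave function
$\kappa\colon[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. It is continuous on
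$(0,\infty)$, and we take it to be continuous at $0$, since that value affects none of the
notions below. Concavity gives $\kappa(s+t)\le\kappa(s)+\kappa(t)$. We write $\kappa(x)$ for
$\kappa(\Norm x)$, and all constants may depend on $\kappa$. The
\emph{$\kappa$--neighborhoods} of a ray $\beta$ are the sets
\[
\calN_\kappa(\beta,n)=\{x\in X\mid d(x,\beta)\le n\,\kappa(x)\}.
\]

\begin{lemma}\label{Lem:Kappa}
If $d(x,y)\le C\kappa(x)$, then $\kappa(x)/\kappa(y)$ and $\kappa(y)/\kappa(x)$ are bounded in
terms of $C$. Hence, if one of $x,y$ lies in $\calN_\kappa(\beta,n)$, the other lies in
$\calN_\kappa(\beta,n')$ with $n'=n'(n,C)$.
\end{lemma}

\begin{proof}
Choose $A$ with $C\kappa(t)\le t/2+A$ for all $t$. Each of $\Norm x,\Norm y$ is at most $2A$
plus twice the other, so both ratios are at most $2+\kappa(2A)$. The second assertion follows
by the triangle inequality.
\end{proof}

Two rays are \emph{$\kappa$--equivalent} if each lies in a $\kappa$--neighborhood of the
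other. This is an equivalence relation by Lemma~\ref{Lem:Kappa}, and $[\beta]$ denotes the
class of $\beta$. If $b$ is a geodesic ray and $\beta\subset\calN_\kappa(b,n)$, then
$d(\beta_r,b(r))\le2n\kappa(r)$ by \eqref{Eq:Twice}, so this one inclusion already gives
$\beta\in[b]$. If $\beta$ is geodesic too, then $d(\beta(r),b(r))$ is convex, is $o(r)$ and
vanishes at $0$, so $\beta=b$. Thus a class contains at most one geodesic ray.

\subsection{$\kappa$--Morse and $\kappa$--contracting rays}

\begin{definition}
A ray $\beta$ is \emph{$\kappa$--Morse}, with \emph{gauge} $\mu$, if for all $q,Q$ every
$(q,Q)$--quasi-geodesic segment with ends on $\beta$ lies in $\calN_\kappa(\beta,\mu(q,Q))$.
A geodesic ray $b$ is \emph{$\kappa$--contracting} if, for some constant $c_b$ and all
$x,y\in X$,
\[
d(x,y)\le d(x,b)\quad\Longrightarrow\quad d(x_b,y_b)\le c_b\,\kappa(x).
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
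\emph{Morse implies contracting.} Let $b$ have gauge $\mu$ and put $m=\mu(5,0)$. We claim that
\begin{equation}\label{Eq:Slim}
d(x_b,[x,w])\le2m\,\kappa(x)\qquad\text{for all }x\in X,\ w\in b .
\end{equation}
For $0\le t\le d(x,b)$, let $u\in[x,x_b]$ and $v\in[x,w]$ be the points at distance $t$ from
$x$. By the intermediate value theorem we may choose $t$ so that $d(u,v)=d(u,x_b)$. Call this
number $\ell$, and consider the path
\[
\zeta=[x_b,u]\cup[u,v]\cup[v,w].
\]
The projection to the closed ball of radius $t$ about $x$ sends the first side to $u$, fixes
the second, and sends the third to $v$. So if $z,z'$ lie on adjacent sides, each is within
$d(z,z')$ of the common corner. If they lie on the first and third sides, then
$\ell\le d(z,z')$, and the length of $\zeta$ between them is at most
\[
2\ell+d(v,z')\le4\ell+d(z,z')\le5\,d(z,z').
\]
Thus $\zeta$, parametrized by arc length, is a $(5,0)$--quasi-geodesic with ends on $b$, and
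$\ell=d(u,b)\le m\kappa(u)$. Since $\Norm{x_b}\le\Norm x$ and balls are convex,
$\Norm u\le\Norm x$. As $d(x_b,v)\le2\ell$, this proves \eqref{Eq:Slim}.

Now let $d(x,y)\le R=d(x,b)$, so that $\Norm y\le2\Norm x$. Apply \eqref{Eq:Slim} to
$[x,y_b]$, and then to $[y,x_b]$, which lies in the closed ball of radius $R$ about $x$. We get
\[
R+d(x_b,y_b)-4m\kappa(x)\ \le\ d(x,y_b)\ \le\ R+2m\kappa(y)\ \le\ R+4m\kappa(x).
\]
So $b$ is $\kappa$--contracting with $c_b=8m$.

\emph{Contracting implies Morse.} Assume $c_b\ge1$, let $\zeta$ be a $q$--segment with ends on
$b$, and put $M=4q^2c_b$. A point $x\in\zeta$ outside $\calN_\kappa(b,M)$ lies on a subsegment
$\zeta[s,s']$ along which $d(\cdot,b)\ge M\kappa(\cdot)$, with equality at both ends. Let $K$
be the maximum of $\kappa$ on this subsegment. During a step of duration
$\tau=2qc_b\,\kappa(\zeta(t))\ge1$ starting at a time $t\in[s,s']$, the path moves at most
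$2q\tau\le d(\zeta(t),b)$. Hence its projection to $b$ moves at most
$c_b\kappa(\zeta(t))=\tau/(2q)$. Dividing $[s,s']$ into such steps, the last one possibly
incomplete, we find
\[
\frac{s'-s}q-q\ \le\ d(\zeta(s),\zeta(s'))\ \le\ 2MK+\frac{s'-s}{2q}+c_bK .
\]
So $\zeta[s,s']$ has diameter at most $CK$, with $C=C(q,c_b)$, and $d(x,b)\le(C+M)K$. Finally,
Lemma~\ref{Lem:Kappa}, applied to $x$ and a point where the maximum $K$ is attained, bounds
$K/\kappa(x)$ in terms of $C$.
\end{proof}

The remaining facts about $\kappa$--Morse rays come from freeing the ends of the segment.

\begin{lemma}\label{Lem:Ends}
Let $\beta$ be a $\kappa$--Morse ray with gauge $\mu$, and let $\zeta$ be a $q$--segment with
arbitrary ends $x_1,x_2$. Every point of $\zeta$ lies in $\calN_\kappa(\beta,\mu(4q,4q))$ or
within $32q^3(1+d(x_i,\beta))$ of $x_i$ for some $i$. In particular, if
$x_1,x_2\in\calN_\kappa(\beta,n)$, then $\zeta\subset\calN_\kappa(\beta,n')$ with
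$n'=n'(\mu,q,n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Surgery}(i) with $p=2q$ and with $y$ a point of $\beta$ nearest to $x_2$.
The result is a $2q$--segment from $x_1$ to $\beta$, and the discarded part of $\zeta$ lies
within
\[
q(S-s)+q\le 2q^2\big(2d(x_2,\beta)+q\big)+q\le4q^3\big(1+d(x_2,\beta)\big)
\]
of $x_2$. Reverse the new segment and do the same at $x_1$, with $2q$ in place of $q$. What
survives of $\zeta$ lies on a $4q$--segment with ends on $\beta$. The last assertion follows
from Lemma~\ref{Lem:Kappa}.
\end{proof}

\begin{proposition}\label{Prop:Class}
If a ray $\beta$ is $\kappa$--Morse, then so is every ray in $[\beta]$, and one of these rays
is geodesic.
\end{proposition}

\begin{proof}
Let $\alpha\in[\beta]$. By Lemma~\ref{Lem:Ends}, for each $q$ the $q$--segments with ends on
$\alpha$ lie in a single $\kappa$--neighborhood of $\beta$, and hence of $\alpha$. So $\alpha$
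is $\kappa$--Morse.

Let $\beta$ be a $q$--ray with gauge $\mu$, and put $m=\mu(1,0)$. The segments
$[\go,\beta(j)]$ subconverge to a geodesic ray $b\subset\calN_\kappa(\beta,m)$. Fix $t\geq 0$.
On $b$, the function $d(\cdot,\beta[0,t])-d(\cdot,\beta[t,\infty))$ is nonpositive at $\go$
and, since $\kappa$ is sublinear, eventually positive. So it vanishes at some $x\in b$. This
point is within $m\kappa(x)$ of points $\beta(t_1)$ and $\beta(t_2)$ with $t_1\le t\le t_2$.
Then $t_2-t_1\le q(2m\kappa(x)+q)$, so $d(x,\beta(t))\le C\kappa(x)$ with $C$ independent of
$t$. By Lemma~\ref{Lem:Kappa}, $\beta$ lies in a $\kappa$--neighborhood of $b$.
\end{proof}

The topology of \cite{QR} is phrased in terms of a second kind of gauge. A number is
\emph{small compared to $r$} if it is at most $r/(2\kappa(r))$.

\begin{definition}\label{Def:Strong}
A \emph{strong gauge} for a geodesic ray $b$ is a function $m_b(q,Q)\ge\max(q,Q)$ with the
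following property. For all $r,n>0$ and every sublinear $\kappa'$ there is
$R=R(b,r,n,\kappa')>0$ such that
\[
d(\alpha_R,b)\le n\,\kappa'(R)\quad\Longrightarrow\quad
\alpha|_r\subset\calN_\kappa(b,m_b(q,Q))
\]
whenever $\alpha$ is a $(q,Q)$--quasi-geodesic ray and $m_b(q,Q)$ is small compared to $r$.
\end{definition}

\begin{corollary}\label{Cor:Strong}
Every $\kappa$--Morse geodesic ray $b$ has a strong gauge. If $m_b$ is any strong gauge and
$\kappa'$ is sublinear, then every $(q,Q)$--quasi-geodesic ray that lies in a
$\kappa'$--neighborhood of $b$ lies in $\calN_\kappa(b,m_b(q,Q))$.
\end{corollary}

\begin{proof}
Let $\mu$ be a gauge for $b$, write $k=\max(q,Q)$, and put $m_b(q,Q)=\mu(4k,4k)+32k^3$. Given
$r,n,\kappa'$, choose $R$ with $R-r>r(1+n\kappa'(R))$. Suppose that $m_b(q,Q)$ is small
compared to $r$, so that $32k^3\le r$, and that $d(\alpha_R,b)\le n\kappa'(R)$. A point of
$\alpha|_r$ is then at distance at least $R-r>32k^3(1+d(\alpha_R,b))$ from $\alpha_R$. By
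Lemma~\ref{Lem:Ends} for $\alpha|_R$, it lies in $\calN_\kappa(b,\mu(4k,4k))$ or within
$32k^3$ of $\go$. So $m_b$ is a strong gauge. For the second statement, let $r\to\infty$ in
Definition~\ref{Def:Strong}.
\end{proof}

\section{The $\kappa$--Morse boundary}\label{Sec:Boundary}

Let $\pka X$ be the set of $\kappa$--equivalence classes of $\kappa$--Morse rays. By
Section~\ref{Sec:Morse}, each class contains exactly one geodesic ray, and this identifies
$\pka X$ with the set of $\kappa$--Morse geodesic rays. We write $a,b$ for the geodesic rays
in $\bfa,\bfb$. Fix a strong gauge $m_b$ for each $\bfb$. The choice is arbitrary, so what
follows applies in particular to the gauges chosen in \cite{QR}.

\begin{definition}[{\cite[Section 4]{QR}}]\label{Def:Topology}
A class $\bfa\in\pka X$ belongs to $\calU_\kappa(\bfb,r)$ if
\[
\alpha|_r\subset\calN_\kappa(b,m_b(q,Q))
\]
whenever $\alpha\in\bfa$ is a $(q,Q)$--quasi-geodesic ray and $m_b(q,Q)$ is small compared to
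$r$. A subset of $\pka X$ is \emph{open} if, together with each of its points $\bfb$, it
contains some $\calU_\kappa(\bfb,r)$.
\end{definition}

\subsection{Neighborhoods and the functions $F_\bfb$}
The function $F_\bfb$ of \eqref{Eq:F} is an infimum of $1$--Lipschitz functions, so it is
$1$--Lipschitz. Since $b$ is a $1$--ray,
\begin{equation}\label{Eq:Bounds}
1\le F_\bfb(x)\le1+\Norm x .
\end{equation}
Let $B_r$ denote the closed ball of radius $r$ about the base point.

\begin{proposition}\label{Prop:Main}
Let $\bfb\in\pka X$ and $r>0$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $R$ such that, for all $\bfa\in\pka X$,
\[
\bfa\in\calU_\kappa(\bfb,R)\quad\Longrightarrow\quad|F_\bfa-F_\bfb|\le\eps\ \text{ on }B_r .
\]
\item For every $L\ge1$ there is $R$ such that, for all $\bfa\in\pka X$,
\[
F_\bfb\le L\,F_\bfa\ \text{ on }B_R\quad\Longrightarrow\quad\bfa\in\calU_\kappa(\bfb,r).
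\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $k=1+r$ and $m=m_b(k,k)$. A $k$--ray can be in $B_{2r}$ only at times
$t\le k(2r+k)$, and at such times its norm is less than $3k^3$. So it never returns to $B_{2r}$
after reaching norm $3k^3$. Choose $R$ so large that $m$ is small compared to $R$ and
\begin{equation}\label{Eq:R}
\frac{\eps}{k+\eps}\,R-8m\,\kappa(R)-k\ \ge\ 3k^3 .
\end{equation}

Let $\bfa\in\calU_\kappa(\bfb,R)$, and let $\alpha$ be a $q$--ray in $\bfa$ or in $\bfb$ with
$q\le k$. Then $d(\alpha_R,b)\le m\kappa(R)$, by Definition~\ref{Def:Topology} in the first
case and by Corollary~\ref{Cor:Strong} in the second. By \eqref{Eq:Twice},
$d(\alpha_R,b(R))\le2m\kappa(R)$. This applies to the ray $a$ as well, and therefore
\[
d(\alpha_R,c)\le4m\,\kappa(R)\qquad\text{for both }c=a\text{ and }c=b .
\]
Apply Lemma~\ref{Lem:Surgery}(ii) to $\alpha|_R$ and $c$, with $p=q+\eps$. We obtain a
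$(q+\eps)$--ray in $[c]$ which, by \eqref{Eq:R}, follows $\alpha$ up to a point of norm at
least $3k^3$. It therefore contains $\alpha\cap B_{2r}$. For $x\in B_r$, the points of $\alpha$
nearest to $x$ lie in $B_{2r}$, so
\[
F_{[c]}(x)\le q+\eps+d(x,\alpha).
\]
By \eqref{Eq:Bounds}, the restriction $q\le k$ does not affect the infimum \eqref{Eq:F} on
$B_r$. Taking the infimum over $\alpha\in\bfa$ with $c=b$, and over $\alpha\in\bfb$ with
$c=a$, proves (i).

(ii) Put $k=Lr+1$ and $n=k+m_b(k,k)(1+\kappa(k))$, and let $R=R(b,r,n,\kappa)$ be as in
Definition~\ref{Def:Strong}. Suppose $F_\bfb\le LF_\bfa$ on $B_R$. Let $\alpha\in\bfa$ be a
$(q,Q)$--quasi-geodesic ray with $m_b(q,Q)$ small compared to $r$. Then $\max(q,Q)\le r$, so
$F_\bfa(\alpha_R)\le r$ and $F_\bfb(\alpha_R)<k$. Hence $\alpha_R$ is within $k$ of a $k$--ray
in $\bfb$. That ray lies in $\calN_\kappa(b,m_b(k,k))$ by Corollary~\ref{Cor:Strong}, so
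\[
d(\alpha_R,b)\le k+m_b(k,k)\,\kappa(R+k)\le n\,\kappa(R).
\]
By the choice of $R$, $\alpha|_r\subset\calN_\kappa(b,m_b(q,Q))$.
\end{proof}

\subsection{Properties of the topology}

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
By \eqref{Eq:Bounds}, formula \eqref{Eq:D} defines a finite pseudometric $D$, and the terms
with $x\notin B_r$ are at most $1/r$. Proposition~\ref{Prop:Main}(i), with $r=1/\eps$, thus
shows that the closed $D$--ball of radius $\eps$ about $\bfb$ contains some
$\calU_\kappa(\bfb,R)$.

Conversely, given $r$, take $R$ from Proposition~\ref{Prop:Main}(ii) with $L=2$. If
$D(\bfa,\bfb)\le(1+R)^{-2}$, then $F_\bfb\le F_\bfa+1\le2F_\bfa$ on $B_R$, and so
$\bfa\in\calU_\kappa(\bfb,r)$. Hence the open sets of Definition~\ref{Def:Topology} are
exactly the $D$--open sets, and the sets $\calU_\kappa(\bfb,r)$ form a neighborhood base at
$\bfb$.

Finally, if $D(\bfa,\bfb)=0$, then $\bfa\in\calU_\kappa(\bfb,r)$ for every $r$. So
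$a\subset\calN_\kappa(b,m_b(1,0))$ and $\bfa=\bfb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:E}]
A $\kappa$--Morse geodesic ray $b$ is $\kappa'$--Morse, and its $\kappa$--class is contained
in its $\kappa'$--class. By Corollary~\ref{Cor:Strong} the two classes are equal. So
\eqref{Eq:F} gives the same function for $\kappa$ and for $\kappa'$, and the inclusion
$\pka X\subset\partial_{\kappa'}X$ preserves $D$.
\end{proof}

\section{The boundary of a CAT(0) group}\label{Sec:Group}

A group that acts geometrically on $X$ is quasi-isometric to $X$ by the \v{S}varc--Milnor
lemma \cite[Proposition~I.8.19]{BH}. Corollary~\ref{Cor:C} is therefore immediate from
Theorem~\ref{Thm:B}.

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $\Psi$ be a quasi-inverse of $\Phi$. After changing each map at one point, we may assume
that both preserve base points. Choose $k$ so that both are $(k,k)$--quasi-isometric embeddings
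and both compositions move points at most $k$. For a $q$--segment or $q$--ray $\alpha$, let
$\Phi\alpha$ be the path that agrees with $\Phi\circ\alpha$ at integer times and at the ends,
and is geodesic in between. At every time it is within $6kq$ of $\Phi\circ\alpha$, so it is a
$14kq$--segment or ray. We use the same notation for $\Psi$.

By subadditivity, $\kappa(\Phi x)/\kappa(x)$ is bounded above and away from zero. So $\Phi$
carries each $\kappa$--neighborhood of a ray $\beta$ into one of $\Phi\beta$, and likewise for
$\Psi$. Thus $\Phi^\star[\beta]=[\Phi\beta]$ is well defined on classes of rays, with inverse
$\Psi^\star$.

Let $b$ be a $\kappa$--Morse geodesic ray, and let $\zeta$ be a $q$--segment with ends on
$\Phi b$. The ends of $\Psi\zeta$ are at a distance from $b$ bounded in terms of $k$. By
Lemma~\ref{Lem:Ends}, $\Psi\zeta$ lies in a $\kappa$--neighborhood of $b$ that depends on
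$\zeta$ only through $q$. Applying $\Phi$, we get the same for $\zeta$ and $\Phi b$. So
$\Phi b$ is $\kappa$--Morse. By symmetry, $\Phi^\star$ is a bijection $\pka X\to\pka Y$.

For a $q$--ray $\beta\in\bfb$ and $x\in X$ we have
\[
F_{\Phi^\star\bfb}(\Phi x)\le14kq+\big(k\,d(x,\beta)+k+6kq\big)\le21k\,\big(q+d(x,\beta)\big).
\]
So $F_{\Phi^\star\bfb}\circ\Phi\le21k\,F_\bfb$, and symmetrically
$F_\bfb\circ\Psi\le21k\,F_{\Phi^\star\bfb}$. Put $L=22k$. Since $d(y,\Phi\Psi y)\le k$ and
these functions are $1$--Lipschitz and at least $1$, we obtain
\begin{equation}\label{Eq:Compare}
L^{-1}F_\bfb(\Psi y)\le F_{\Phi^\star\bfb}(y)\le L\,F_\bfb(\Psi y)
\qquad\text{for all }\bfb\in\pka X,\ y\in Y .
\end{equation}

Given $\bfb$ and $r$, take $R$ from Proposition~\ref{Prop:Main}(ii), applied in $Y$ to
$\Phi^\star\bfb$, $r$ and the constant $2L^2$. If $D(\bfa,\bfb)$ is small enough, then
$F_\bfb\le2F_\bfa$ on the bounded set $\Psi(B_R)$. By \eqref{Eq:Compare},
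$F_{\Phi^\star\bfb}\le2L^2F_{\Phi^\star\bfa}$ on $B_R$, and hence
$\Phi^\star\bfa\in\calU_\kappa(\Phi^\star\bfb,r)$. So $\Phi^\star$ is continuous, and by
symmetry so is its inverse.
\end{proof}

\begin{remark}
With the definitions above, Theorems~\ref{Thm:B}, \ref{Thm:D} and~\ref{Thm:E} hold in every
proper geodesic space; compare \cite{QRT}. Their proofs used curvature in two places. The first
was the uniqueness of the geodesic ray in a class, and in general we simply choose one. The
second was the half-line $[x,c(\infty)]$, needed only for $\kappa$--Morse $c$. In general, take
any subsequential limit of segments $[x,c(t)]$. The function $h_c$ still decreases at unit
speed along it. It lies in a $\kappa$--neighborhood of $c$, because the paths
$[\go,x]\cup[x,c(t)]$ are $(1,2\Norm x)$--quasi-geodesics with ends on $c$. So the ray
constructed in Proposition~\ref{Prop:Main}(i) still belongs to $[c]$.
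\end{remark}

\end{document}
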